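\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iu}{\boldsymbol{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\g}{\widetilde{g}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\type}[3]{\left( \begin{smallmatrix} #3\\ #1 \, #2 \end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A short proof of convergence for twisted intertwining operators in abelian orbifold conformal field theory}
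\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra of CFT type and let $G$ be a finite abelian group of its automorphisms. Tan proved that products of intertwining operators among suitably cofinite, discretely graded modules twisted by elements of $G$ converge absolutely for $|z_1|>\cdots>|z_N|>0$ and continue analytically to all configurations of distinct non-zero points. We give a short, self-contained proof. One induction on weight produces a first-order system whose coefficients contain no negative power of any ratio $z_{i+1}/z_i$, and one inequality then gives convergence in all the variables together. The proof needs no cofiniteness for the intermediate modules or for the module at the origin. It also applies, unchanged, to commuting semisimple automorphisms of infinite order whose eigenvalues have modulus one.
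\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The chiral genus-zero correlation functions of an orbifold conformal field theory are given by multi-series
\begin{equation}\label{eq:product}
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle ,
\end{equation}
where the $\Y_i$ are intertwining operators among twisted modules for a vertex operator algebra $V$. To use them as functions, one must show that they converge for $|z_1|>\cdots>|z_N|>0$ and continue analytically to
\[
M^N=\{(z_1,\dots,z_N)\in(\C^\times)^N : z_i\neq z_j\text{ for }i\neq j\}.
\]
For untwisted $C_1$-cofinite modules this is due to Huang \cite{Hua05,Hua25}. If $V$ is simple, $C_2$-cofinite and of CFT type, the case of modules twisted by a finite group $G$ reduces to the untwisted one through the $C_2$-cofiniteness of $V^G$ (see \cite{Miy15} for solvable $G$ and \cite{Rie26} in general). With neither simplicity nor $C_2$-cofiniteness of $V$, Tan treated first the case where $w_1,\dots,w_N$ lie in untwisted modules \cite{Tan25}, and then modules twisted by arbitrary elements of a finite abelian group \cite[Theorem~7.3]{Tan26}. We know of no other proof of the latter theorem. Steps towards the nonabelian case are taken in \cite{Du26}.

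In this paper, we give a shorter proof of Tan's theorem, under weaker hypotheses (Theorem~\ref{thm:main}). The original proof obtains scalar differential equations of high order from a Noetherian argument. It makes one singularity at a time regular by means of a second filtration and a case analysis, and it separately controls the exponents and the powers of logarithms in \eqref{eq:product}. It concludes with an induction on $N$, carried out in \cite{Tan25}, that rests on the theory of regular singular points.

These steps can be avoided by choosing the Ward identities differently. A Ward identity is the residue theorem for a field $Y(u,\zeta)$ multiplied by a function, which we write as $\zeta^{\wt u-1}h(\zeta)$. To remove a mode of $u$ from the vector at $z_\ell$, we choose $h$ so that, when the $|z_i|$ are widely separated, it is largest at the scale $|\zeta|\approx|z_\ell|$ (Lemma~\ref{lem:choice}). The usual induction on weight then never introduces a negative power of any $z_{i+1}/z_i$. It therefore gives at once a first-order system with at most simple poles along all the divisors $z_{i+1}/z_i=0$ (Theorem~\ref{thm:system}), and convergence follows from a direct estimate.

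Several ingredients are taken from earlier work. The induction on weight goes back to Nahm \cite{Nah94} and Huang \cite{Hua05}. Bounding the weights at $0$ and $\infty$, in place of assuming cofiniteness there, is Huang's idea \cite{Hua25}. Proposition~\ref{prop:jacobi} is Xu's Jacobi identity \cite{Xu95}, derived from the duality axiom in \cite{Tan26} (see also \cite{Du26}), and Proposition~\ref{prop:ward} is a normalized form of the Ward identity in \cite[Section~4]{Tan26}. We include short proofs of both. First-order systems in ratio or sewing coordinates were used to prove convergence for untwisted modules by Tsuchiya and Kanie \cite{TK88} for affine algebras, by Gui \cite{Gui24} for $C_2$-cofinite algebras, and by Moriwaki \cite{Mor22} for $C_1$-cofinite modules. Our estimate is a variant of the classical majorant argument (compare \cite[Appendix~A]{Gui24}), arranged so that nothing need be known in advance about the exponents modulo $\Z$ or the powers of the logarithms. The main new point is the choice of $h$, which makes such a system available for twisted modules.

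Section~\ref{sec:notation} fixes notation and Section~\ref{sec:jacobi} proves the Jacobi identity. Section~\ref{sec:setting} states the hypotheses and normalizes \eqref{eq:product}. We derive the Ward identity in Section~\ref{sec:computations}, the differential equations in Section~\ref{sec:DEs}, and convergence in Section~\ref{sec:convergence}.

\section{Notation and conventions}\label{sec:notation}

Throughout, $V=\C\one\oplus V_+$ is a vertex operator algebra of CFT type, where $V_+=\coprod_{m>0}V_{(m)}$, and $G\subseteq\Aut V$ is a finite abelian group. We call $u\in V$ \emph{pure} if it is homogeneous in weight and a common eigenvector for $G$. Pure vectors span $V$.

The letters $x,x_i,\xi$ denote formal variables, and $z,z_i,\zeta$ denote complex numbers. For $a\in\R$, we expand $(1-x)^a$ by the binomial series and set
\[
(\xi-x)^a=\xi^a(1-x/\xi)^a,\qquad (-x+\xi)^a=e^{-\pi\iu a}x^a(1-\xi/x)^a .
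\]

Twisted modules are those of \cite[Definition~3.1]{Hua18}; as in \cite{Tan26}, no group action on the module is required. They are graded by the generalized eigenspaces of $L(0)$. All modules below are \emph{discretely graded}: for each $K\in\R$, the homogeneous vectors $w$ with $\Re(\wt w)\leq K$ span a finite-dimensional space. If $u$ is pure and $gu=e^{2\pi\iu a}u$, then on a $g$-twisted module the equivariance and grading axioms give
\begin{equation}\label{eq:modes}
Y(u,x)=\sum_{m\in a+\Z}u_mx^{-m-1},\qquad \wt u_m=\wt u-m-1 .
\end{equation}

For a $g$-twisted module $W$ and $n\in\Z_{>0}$, let $C_n(W)$ be the graded subspace spanned by the vectors
\begin{equation}\label{eq:Cn}
u_aw,\qquad u\in V_+\text{ pure},\quad w\in W\text{ homogeneous},\quad gu=e^{2\pi\iu a}u,\quad -n\leq a<1-n .
\end{equation}
The module is \emph{$C_n$-cofinite} if $C_n(W)$ has finite codimension. This agrees with \cite[Definition~3.1]{Tan26}, where $u=\one$ is also allowed for $n\geq2$, because $\one_{-n}=0$ for such $n$.

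\section{Twisted intertwining operators}\label{sec:jacobi}

Let $g_1,g_2\in G$, and let $W_1,W_2,W_3$ be modules twisted by $g_1,g_2,g_1g_2$. A \emph{twisted intertwining operator} of type $\type{W_1}{W_2}{W_3}$ \cite[Definition~4.1]{Hua18} is a linear map $\Y(\cdot,x)\cdot\colon W_1\otimes W_2\to W_3\{x\}[\log x]$ satisfying lower truncation, the derivative property $\frac{d}{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)$, and duality. We need duality only for the branches with $0\leq\arg<2\pi$, for which it says the following. Given $u\in V$, $w_1\in W_1$, $w_2\in W_2$ and $w_3'\in W_3'$, each series in the first column of
\begin{equation}\label{eq:duality}
\begin{array}{lll}
\langle w_3',Y(u,\zeta)\Y(w_1,z)w_2\rangle, & |\zeta|>|z|>0, & |\arg(\zeta-z)-\arg\zeta|<\frac\pi2,\\[4pt]
\langle w_3',\Y(w_1,z)Y(u,\zeta)w_2\rangle, & |z|>|\zeta|>0, & |\arg(\zeta-z)-\arg z+\pi|<\frac\pi2,\\[4pt]
\langle w_3',\Y(Y(u,\zeta-z)w_1,z)w_2\rangle, & |z|>|\zeta-z|>0, & |\arg\zeta-\arg z|<\frac\pi2
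\end{array}
\end{equation}
converges absolutely under the condition in the second column. If the condition in the third column also holds, its sum is $F(\zeta,z)$. The function $F$ is the same for the three rows, and is a finite linear combination of products of complex powers of $\zeta$, $z$, $\zeta-z$ and non-negative integral powers of their logarithms.

In particular, $\Y$ is an ordinary logarithmic intertwining operator for $V^G$ \cite[Remark~4.3]{Hua18}. So the usual weight formula \cite[Proposition~3.20]{HLZ10} holds for homogeneous $w_1$ and $w_2$:
\begin{equation}\label{eq:weight}
\text{the coefficient of $x^s(\log x)^k$ in $\Y(w_1,x)w_2$ has weight $\wt w_1+\wt w_2+s$.}
\end{equation}

\begin{proposition}\label{prop:jacobi}
Let $u$ be pure, with $g_1u=e^{2\pi\iu a}u$ and $g_2u=e^{2\pi\iu b}u$, and let $p(\xi)=\xi^b$. Then, for $w_1\in W_1$,
\begin{multline*}
\res_\xi\, p(\xi)\Big((\xi-x)^a\,Y(u,\xi)\Y(w_1,x)-(-x+\xi)^a\,\Y(w_1,x)Y(u,\xi)\Big)\\
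=\sum_{k\geq0}\frac{p^{(k)}(x)}{k!}\,\Y(u_{a+k}w_1,x).
\end{multline*}
\end{proposition}

\begin{proof}
Take the matrix coefficient between $w_3'$ and $w_2$. Only finitely many modes of $u$ contribute, so by \eqref{eq:weight} both sides become finite linear combinations of monomials $x^s(\log x)^k$. These monomials are linearly independent functions on the negative real axis. It is therefore enough to prove the identity at $x=z<0$, where $\arg z=\pi$.

For $\zeta$ in the upper half-plane, the three angles in the last column of \eqref{eq:duality} are the principal arguments of $1-z/\zeta$, $1-\zeta/z$ and $1+(\zeta-z)/z$. So in each row the second column implies the third. Hence, on the upper half-plane, $H(\zeta)=(\zeta-z)^a\zeta^bF(\zeta,z)$ is given in the three regions by
\begin{gather*}
\zeta^{a+b}(1-z/\zeta)^a\,\langle w_3',Y(u,\zeta)\Y(w_1,z)w_2\rangle,\\
e^{-\pi\iu a}z^a\zeta^b(1-\zeta/z)^a\,\langle w_3',\Y(w_1,z)Y(u,\zeta)w_2\rangle,\\
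\sum_{k\geq0}\binom bk z^{b-k}(\zeta-z)^{a+k}\,\langle w_3',\Y(Y(u,\zeta-z)w_1,z)w_2\rangle .
\end{gather*}
By \eqref{eq:modes}, these are Laurent series in $\zeta$, $\zeta$ and $\zeta-z$, respectively. The form of $F$ shows that $H$ continues along every path in $\C\setminus\{0,z\}$. The last two expansions show that $H$ is unchanged by small loops around $0$ and $z$ reached through the upper half-plane, and these loops generate the fundamental group. Thus $H$ is single-valued, and the three series are its Laurent expansions at $\infty$, $0$ and $z$. The identity is the residue theorem for $H(\zeta)\,d\zeta$.
\end{proof}

\section{The setting}\label{sec:setting}

Let $N\geq1$. Let $g_0,\dots,g_{N+1}\in G$ have product $1$, and put $\g_i=g_{i+1}\cdots g_{N+1}$ for $0\leq i\leq N$. Consider discretely graded $g_i$-twisted modules $W_i$ and $\g_i$-twisted modules $\W_i$, with $W_0=\W_0'$ and $W_{N+1}=\W_N$. For $1\leq i\leq N$, let $\Y_i$ be a twisted intertwining operator of type $\type{W_i}{\W_i}{\W_{i-1}}$. We assume one of the following.
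\begin{enumerate}
\item[(i)] There is $n\geq2$ such that, for $1\leq i\leq N$, the module $W_i$ is $C_n$-cofinite if $g_i\neq1$ and $C_1$-cofinite if $g_i=1$.
\item[(ii)] At most two of $g_0,\dots,g_{N+1}$ differ from $1$, and $W_1,\dots,W_N$ are $C_1$-cofinite.
\end{enumerate}
We write $C(W_i)$ for whichever of $C_n(W_i)$ and $C_1(W_i)$ is assumed to have finite codimension. These are the two cases of \cite[Theorem~7.3]{Tan26}, with the cofiniteness conditions on $W_{N+1}$ and $\W_1,\dots,\W_{N-1}$ omitted.

By a \emph{homogeneous tensor} we mean $w=w_0\otimes\cdots\otimes w_{N+1}$ with each $w_i\in W_i$ homogeneous. For such $w$, put
\begin{gather*}
\phi(w)=\langle w_0,\Y_1(w_1,x_1)\cdots\Y_N(w_N,x_N)w_{N+1}\rangle,\\
\nu(w)=x_1^{-\wt w_0}\cdot x_1^{\wt w_1}\cdots x_N^{\wt w_N}\cdot x_N^{\wt w_{N+1}},\qquad \Phi(w)=\nu(w)\phi(w),
\end{gather*}
and extend $\phi$ and $\Phi$ linearly. Let $q_i=x_{i+1}/x_i$ for $1\leq i<N$. For $\lambda\in\C^{N-1}$, write $q^\lambda=\prod_iq_i^{\lambda_i}$ and $\deg\lambda=\Re(\lambda_1+\cdots+\lambda_{N-1})$.

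Consider the part of $\phi(w)$ in which the intermediate state in $\W_i$ has weight $\lambda_i$, and set $\lambda_0=\wt w_0$ and $\lambda_N=\wt w_{N+1}$. By \eqref{eq:weight}, the exponent of $x_i$ in this part is $\lambda_{i-1}-\wt w_i-\lambda_i$. Consequently,
\begin{equation}\label{eq:form}
\Phi(w)=\sum_{\lambda\in\C^{N-1}}q^\lambda P_\lambda(\log x_1,\dots,\log x_N)
\end{equation}
with polynomials $P_\lambda$. Since the $\W_i$ are discretely graded, the $\Re(\lambda_i)$ that occur are bounded below, and only finitely many $\lambda$ with $\deg\lambda$ below a given bound occur.

Let $R$ be the $\C$-algebra of series generated by
\[
q_i^{\,s}\quad(s\in\R_{\geq0})\qquad\text{and}\qquad(1-x_j/x_i)^a=(1-q_i\cdots q_{j-1})^a\quad(i<j,\ a\in\R).
\]
We will use only two properties of $R$, both clear on the generators. Each element is a series in monomials $q^\mu$, $\mu\in\R_{\geq0}^{N-1}$, that converges absolutely when all $|q_i|<1$. Its sum continues analytically along every path in $M^N$.

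\section{Computations}\label{sec:computations}

For a homogeneous tensor $w$ and $1\leq i\leq N+1$, let $u_m^{(i)}w$ be the result of applying $u_m$ to the factor $w_i$. Let $u_m^{(0)}w$ be the result of applying the adjoint of $u_m$ to $w_0\in\W_0'$.

\begin{proposition}\label{prop:ward}
Let $u$ be pure of weight $d$, and let $s_0,\dots,s_N\in\R$ satisfy $\g_iu=e^{2\pi\iu s_i}u$. For $1\leq i\leq N$, put
\[
a_i=s_{i-1}-s_i,\qquad Q_i=q_1^{s_1}\cdots q_{i-1}^{s_{i-1}}\quad(\text{so }Q_1=1).
\]
Then there are $c_{i,k}\in R$, with $c_{1,0},\dots,c_{N,0}$ invertible in $R$, such that every homogeneous tensor $w$ satisfies
\begin{equation}\label{eq:ward}
\begin{aligned}
&\sum_{i=1}^NQ_i\sum_{k\geq0}c_{i,k}\,\Phi\big(u^{(i)}_{a_i+k}w\big)\\
&\qquad=Q_1\sum_{k\geq0}c_{0,k}\,\Phi\big(u^{(0)}_{d-1+s_0-k}w\big)-Q_N\sum_{k\geq0}c_{N+1,k}\,\Phi\big(u^{(N+1)}_{d-1+s_N+k}w\big).
\end{aligned}
\end{equation}
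\end{proposition}

The operators in \eqref{eq:ward} change the weights of $w_i$, $w_0$ and $w_{N+1}$ by
\begin{equation}\label{eq:shifts}
d-1-a_i-k,\qquad s_0-k,\qquad -s_N-k,
\end{equation}
respectively. In particular, the sums over $k$ are finite.

\begin{proof}
For $0\leq i\leq N$, define
\begin{align*}
f_i(\xi)&=\xi^{d-1+s_N}\prod_{j=1}^{i}(-x_j+\xi)^{a_j}\prod_{j=i+1}^{N}(\xi-x_j)^{a_j},\\
B_i&=\res_\xi f_i(\xi)\,\langle w_0,\Y_1\cdots\Y_i\,Y(u,\xi)\,\Y_{i+1}\cdots\Y_N\,w_{N+1}\rangle,
\end{align*}
where $\Y_j$ abbreviates $\Y_j(w_j,x_j)$. As in \eqref{eq:form}, each factor in $B_i$ is a monomial times a series in the successive ratios of $x_1,\dots,x_i,\xi,x_{i+1},\dots,x_N$, with the real parts of the exponents bounded below. So the product exists, and each of its coefficients is a finite sum.

For $1\leq i\leq N$, we have $f_{i-1}=p_i\cdot(\xi-x_i)^{a_i}$ and $f_i=p_i\cdot(-x_i+\xi)^{a_i}$, where
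\[
p_i(\xi)=\Big(\prod_{j<i}e^{-\pi\iu a_j}x_j^{a_j}\Big)\,\xi^{d-1+s_i}\prod_{j<i}(1-\xi/x_j)^{a_j}\prod_{j>i}(1-x_j/\xi)^{a_j}.
\]
The exponents of $\xi$ in $p_i$ lie in $s_i+\Z$, and $g_iu=e^{2\pi\iu a_i}u$. We may therefore apply Proposition~\ref{prop:jacobi} to $\Y_i$ and each monomial of $p_i$. This gives $B_{i-1}-B_i=\sum_k\frac{1}{k!}p_i^{(k)}(x_i)\,\phi(u^{(i)}_{a_i+k}w)$. Summing over $i$, we obtain
\begin{equation}\label{eq:telescope}
\sum_{i=1}^N\sum_{k\geq0}\frac{p_i^{(k)}(x_i)}{k!}\,\phi\big(u^{(i)}_{a_i+k}w\big)=B_0-B_N .
\end{equation}

Now $x_1^{a_1}\cdots x_i^{a_i}\cdot x_i^{s_i}=x_1^{s_0}Q_i$. Using the Leibniz rule for $p_i$, and expanding $f_0$ and $f_N$ in $\xi$, we find
\begin{align*}
x_1^{-s_0}\,p_i^{(k)}(x_i)/k!&=Q_i\,c_{i,k}\,x_i^{d-1-a_i-k},\\
x_1^{-s_0}f_0(\xi)&=Q_1\sum_{k\geq0}c_{0,k}\,x_1^{k-s_0}\,\xi^{d-1+s_0-k},\\
x_1^{-s_0}f_N(\xi)&=Q_N\sum_{k\geq0}c_{N+1,k}\,x_N^{-s_N-k}\,\xi^{d-1+s_N+k},
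\end{align*}
where $c_{i,k}\in R$ for $1\leq i\leq N$, and $c_{0,k}$, $c_{N+1,k}$ are polynomials in $q_1,\dots,q_{N-1}$. For $1\leq i\leq N$, the element
\[
c_{i,0}=\prod_{j<i}e^{-\pi\iu a_j}(1-x_i/x_j)^{a_j}\prod_{j>i}(1-x_j/x_i)^{a_j}
\]
is invertible in $R$. By \eqref{eq:shifts}, the powers $x_i^{d-1-a_i-k}$, $x_1^{k-s_0}$ and $x_N^{-s_N-k}$ are exactly the factors by which the corresponding modes change $\nu(w)$. Hence \eqref{eq:telescope} multiplied by $x_1^{-s_0}\nu(w)$ is \eqref{eq:ward}.
\end{proof}

\section{Differential equations}\label{sec:DEs}

We want to solve \eqref{eq:ward} for its term with $i=\ell$ and $k=0$. The next lemma chooses the $s_i$ so that $Q_\ell$ divides every $Q_i$ in $R$ and this term has the largest weight. (The function $h$ of the introduction is $\zeta^{s_N}\prod_j(\zeta-z_j)^{a_j}$, which behaves like a multiple of $\zeta^{s_i}$ for $|z_i|\gg|\zeta|\gg|z_{i+1}|$.)

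\begin{lemma}\label{lem:choice}
Let $1\leq\ell\leq N$, and let $u_aw_\ell$ be one of the vectors \eqref{eq:Cn} spanning $C(W_\ell)$. Then the numbers $s_0,\dots,s_N$ in Proposition~\ref{prop:ward} can be chosen so that
\begin{enumerate}
\item[(a)] $s_i\leq0$ for $i<\ell$, and $s_i\geq0$ for $i\geq\ell$;
\item[(b)] $a_\ell=a$, and $a_i>a$ for $i\neq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s_i$ is prescribed modulo $\Z$, and $s_{\ell-1}-s_\ell\equiv a$ modulo $\Z$.

Suppose that $a\leq-1$, which is always so in case (i). Take $s_i\in[0,1)$ for $i\geq\ell$, take $s_{\ell-1}=s_\ell+a<0$, and take $s_i\in(-1,0]$ for $i<\ell-1$. Then $a_i\geq-s_i>-1$ for $i>\ell$, and $a_i\geq s_{i-1}>-1$ for $i<\ell$.

Otherwise $-1<a<0$, so we are in case (ii) and $g_\ell\neq1$. There is then exactly one index $j\neq\ell$ in $\{0,\dots,N+1\}$ with $g_j\neq1$, and $g_j=g_\ell^{-1}$. If $j<\ell$, take $s_i=a$ for $j\leq i<\ell$, where $\g_i=g_\ell$. If $j>\ell$, take $s_i=-a$ for $\ell\leq i<j$, where $\g_i=g_\ell^{-1}$. For all other $i$ we have $\g_i=1$, and we take $s_i=0$. Then $a_\ell=a$, and every other $a_i$ is $0$ or $-a$.
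\end{proof}

For $K\in\R$, let $T_K$ be the span of the homogeneous tensors with $\Re(\wt w_0)\leq K$ and $\Re(\wt w_{N+1})\leq K$.

\begin{theorem}\label{thm:system}
For each $K$, there are homogeneous tensors $e_1,\dots,e_r\in T_K$ such that
\begin{equation}\label{eq:span}
\Phi(T_K)\subseteq R\,\Phi(e_1)+\cdots+R\,\Phi(e_r).
\end{equation}
The column vector $\Psi=(\Phi(e_1),\dots,\Phi(e_r))^{\mathsf T}$ formally satisfies a system
\begin{equation}\label{eq:system}
x_i\frac{\partial\Psi}{\partial x_i}=A_i\Psi,\qquad i=1,\dots,N,
\end{equation}
in which the $A_i$ are $r\times r$ matrices over $R$.
\end{theorem}

\begin{proof}
For $1\leq i\leq N$, choose a graded complement $U_i$ of $C(W_i)$ in $W_i$. The space
\[
U=T_K\cap(W_0\otimes U_1\otimes\cdots\otimes U_N\otimes W_{N+1})
\]
is finite-dimensional. Let $e_1,\dots,e_r$ be a basis of $U$ consisting of homogeneous tensors.

We prove \eqref{eq:span} for homogeneous tensors by induction on the \emph{height} $\sigma(w)=\Re(\wt w_1+\cdots+\wt w_N)$, which takes only finitely many values below any bound. Modulo $U$, a homogeneous tensor in $T_K$ is a sum of tensors $u_a^{(\ell)}w$ of the same height, with $w\in T_K$ homogeneous and $u_aw_\ell$ as in Lemma~\ref{lem:choice}. For each of these, write down \eqref{eq:ward} with the $s_i$ from that lemma, and divide by $Q_\ell\,c_{\ell,0}$. By (a),
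\[
Q_i/Q_\ell=\prod_{i\leq j<\ell}q_j^{-s_j}\in R\quad(i\leq\ell),\qquad Q_i/Q_\ell=\prod_{\ell\leq j<i}q_j^{s_j}\in R\quad(i\geq\ell).
\]
So $\Phi(u_a^{(\ell)}w)$ is an $R$-linear combination of the values of $\Phi$ on the other tensors in \eqref{eq:ward}. These tensors lie in $T_K$ by \eqref{eq:shifts}, since $s_0\leq0\leq s_N$. Their heights are $\sigma(w)+d-1-a_i-k$ with $(i,k)\neq(\ell,0)$, or $\sigma(w)$. Both are less than $\sigma(u_a^{(\ell)}w)=\sigma(w)+d-1-a$, the first by (b) and the second because $d\geq1$ and $a<0$. This completes the induction.

By the derivative property, $x_i\frac{\partial}{\partial x_i}\Phi(e_j)$ is $\Phi(L(-1)^{(i)}e_j)$ plus a scalar multiple of $\Phi(e_j)$. Since $L(-1)^{(i)}e_j\in T_K$ for $1\leq i\leq N$, the system \eqref{eq:system} follows from \eqref{eq:span}.
\end{proof}

\section{Convergence and analytic continuation}\label{sec:convergence}

We can now prove the main result, which contains \cite[Theorem~7.3]{Tan26}.

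\begin{theorem}\label{thm:main}
Let $V$ be a vertex operator algebra of CFT type, and let $G\subseteq\Aut V$ be finite and abelian. Let the modules and the twisted intertwining operators $\Y_1,\dots,\Y_N$ be as in Section~\ref{sec:setting}, satisfying (i) or (ii). Then, for all $w_i\in W_i$, $0\leq i\leq N+1$:
\begin{itemize}
\item[(1)] the multi-series $\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle$ converges absolutely for $|z_1|>\cdots>|z_N|>0$, with any choice of the values $\log z_i$;
\item[(2)] its sum continues to a multivalued analytic function on $M^N$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $w=w_0\otimes\cdots\otimes w_{N+1}$ is homogeneous. Choose $K$ with $w\in T_K$. By \eqref{eq:span}, $\phi(w)$ is the monomial $\nu(w)^{-1}$ times an $R$-linear combination of the entries of $\Psi$. By the two properties of $R$ noted in Section~\ref{sec:setting}, it suffices to prove (1) and (2) for $\Psi$.

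(1) Put $y_i=\log x_i$, and write $\Psi=\sum_\lambda q^\lambda P_\lambda(y)$ as in \eqref{eq:form}, now with $\C^r$-valued polynomials $P_\lambda$. Let $D=\sum_{j=1}^Nj\,\partial/\partial y_j$, and expand $\sum_{j=1}^NjA_j=\sum_\mu A^{(\mu)}q^\mu$. The derivation $\sum_{j=1}^Nj\,x_j\,\partial/\partial x_j$ sends each $q_i$ to $q_i$, so \eqref{eq:system} gives
\begin{equation}\label{eq:recursion}
(\lambda_1+\cdots+\lambda_{N-1})P_\lambda=-DP_\lambda+\sum_\mu A^{(\mu)}P_{\lambda-\mu}.
\end{equation}
Let $|\cdot|$ denote a norm on $\C^r$ and the associated operator norm. For a polynomial $P=\sum_kv_k\,y^k/k!$, in multi-index notation, put $\|P\|=\sum_k|v_k|$. Whatever the degree of $P$, we have $\|\partial P/\partial y_j\|\leq\|P\|$, and hence
\begin{equation}\label{eq:norm}
\|DP\|\leq N^2\|P\|;\qquad\text{also}\qquad\sum_k\big|v_k\,y^k/k!\big|\leq e^{|y_1|+\cdots+|y_N|}\,\|P\|\quad(y\in\C^N).
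\end{equation}

Now let $y=(\log z_1,\dots,\log z_N)$ range over a compact subset of
\[
\Omega=\{y\in\C^N:\Re(y_1)>\cdots>\Re(y_N)\},
\]
and give $q^\lambda$ its value $\exp\sum_i\lambda_i(y_{i+1}-y_i)$. The entries of the $A_j$ lie in $R$, so there is a constant $\gamma$ with $N^2+\sum_\mu|A^{(\mu)}|\,|q^\mu|\leq\gamma$ on this compact set. Put $t_\lambda=|q^\lambda|\,\|P_\lambda\|$. Then \eqref{eq:recursion} implies
\[
(\deg\lambda)\,t_\lambda\leq N^2t_\lambda+\sum_\mu|A^{(\mu)}|\,|q^\mu|\,t_{\lambda-\mu}.
\]
Sum this over $\deg\lambda\leq\Lambda$, a range in which only finitely many $t_\lambda$ are non-zero. Since $\deg\mu\geq0$ for every $\mu$ that occurs, we obtain
\[
\sum_{\deg\lambda\leq\Lambda}(\deg\lambda)\,t_\lambda\leq\gamma\sum_{\deg\lambda\leq\Lambda}t_\lambda .
\]
Rearranging and letting $\Lambda\to\infty$ gives
\[
\sum_{\deg\lambda>\gamma}(\deg\lambda-\gamma)\,t_\lambda\leq\sum_{\deg\lambda\leq\gamma}(\gamma-\deg\lambda)\,t_\lambda .
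\]
The right-hand side is a finite sum, so it is bounded by a constant $S$ on the compact set. Thus $\sum_{\deg\lambda\geq\Lambda}t_\lambda\leq S/(\Lambda-\gamma)$ for every $\Lambda>\gamma$. By \eqref{eq:norm}, the multi-series $\Psi$ converges absolutely and locally uniformly on $\Omega$.

(2) By (1), the sum of $\Psi$ is holomorphic on the connected set $\Omega$, so its branches in the variables $z_i$ are continuations of one another. Termwise differentiation shows that they satisfy $\partial\Psi/\partial z_i=\Gamma_i\Psi$, where the matrices $\Gamma_i=z_i^{-1}A_i$ continue along every path in $M^N$.

Let $\mathbb B\subseteq M^N$ be an open ball carrying a branch of the $\Gamma_i$, and let $\psi$ be a holomorphic solution of this system near a point $z^0\in\mathbb B$. For $z\in\mathbb B$, solve the linear ordinary differential equation
\[
v'(\tau)=\sum_{i=1}^N(z_i-z_i^0)\,\Gamma_i\big(z^0+\tau(z-z^0)\big)\,v(\tau),\qquad v(0)=\psi(z^0),\qquad0\leq\tau\leq1 .
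\]
The value $v(1)$ depends holomorphically on the parameter $z\in\mathbb B$, and by uniqueness it equals $\psi(z)$ for $z$ near $z^0$. So $\psi$ extends holomorphically to $\mathbb B$. By the identity theorem the extension still solves the system; no integrability condition is needed. Covering a path by a finite chain of balls, we conclude that $\Psi$ continues along every path in $M^N$.
\end{proof}

\begin{remark}
Finiteness of $G$ was used only to know that $V$ is spanned by pure vectors whose eigenvalues have the form $e^{2\pi\iu a}$ with $a$ real. At no point did $a$ have to be rational. Theorem~\ref{thm:main} and its proof therefore hold word for word for every abelian group $G\subseteq\Aut V$ that acts diagonalizably with eigenvalues of modulus one, for example a compact torus acting continuously. This covers part of the infinite-order case left open in \cite{Tan26}.
\end{remark}

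\begin{remark}
The paper \cite{Tan26} also derives differential equations for non-semisimple automorphisms and, for $N=2$, proves the regularity of singularities such as $z_1=z_2$. Those results are separate from its convergence theorem, and we neither use nor reprove them.
\end{remark}

\end{document}
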